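# Obstacles Without Hidden Parts Are Not Determined by Their Scattering Lengths and Travelling Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two non-congruent obstacles in $\mathbb R^2$ with $C^\infty$ boundaries that have the same scattering length spectrum and the same travelling times, although every point of their exteriors, boundary included, is reached by rays from infinity. In every dimension $d\ge2$ we construct a non-congruent pair with the same data, piecewise $C^1$ boundaries and trapped sets of Lebesgue measure zero.

## 1. Introduction

An *obstacle* in $\mathbb R^d$ is a compact set $K$, equal to the closure of its interior, with Lipschitz and piecewise $C^1$ boundary, such that $\Omega_K=\overline{\mathbb R^d\setminus K}$ is connected. We call $K$ *smooth* if $\partial K$ is $C^\infty$. A *trajectory* is then a generalized geodesic in the sense of Melrose and Sjöstrand [MS]. For other obstacles a trajectory is a broken line obeying the law of reflection. It ends if it meets $\partial K$ tangentially or at a singular point, or if its reflections accumulate. A *scattering ray* is a trajectory that goes to infinity in both time directions. We ask how much of $K$ is determined by two kinds of measurements along scattering rays.

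### 1.1 The Scattering Length Spectrum

Fix a ball $\mathcal O$ containing $K$ in its interior. Consider a scattering ray with incoming direction $\omega$ and outgoing direction $\theta$. Its *sojourn time* is its length between the hyperplanes tangent to $\mathcal O$ which it crosses perpendicularly on entry and on exit, minus the diameter of $\mathcal O$. The *scattering length spectrum* (SLS) assigns to each $(\omega,\theta)$ the set of these times. For its relation to the singularities of the scattering kernel see [PS].

### 1.2 Travelling Times

For $x,y\in\partial\mathcal O$, the *travelling times* from $x$ to $y$ are the lengths inside $\mathcal O$ of the scattering rays entering at $x$ and leaving at $y$. Under generic assumptions, either kind of data determines the flow on the non-trapped part of phase space up to conjugacy [St1], [NS2]. Here the *trapped set* $\operatorname{Trap}(\Omega_K)$ consists of the unit vectors that do not lie on scattering rays.

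### 1.3 Obstacles Without Hidden Parts

Noakes and Stoyanov [NS1] proved that these data distinguish finite disjoint unions of strictly convex bodies. The planar case is treated separately in [NS4], and a Riemannian version in [GNS]. Stoyanov [St3] proved uniqueness in a generic class of obstacles without flat boundary pieces, provided that the trapped incoming rays form a totally disconnected set and the rays with two conjugate boundary points lie in a set of codimension two. When the trapped set has measure zero, the travelling times determine the volume of a smooth obstacle [St2].

Non-uniqueness is known from the example of Livshits ([M], Ch. 5) and its higher-dimensional versions [NS3]. There a part of the boundary is met by no scattering ray, and it can be altered without changing any ray. As far as we know, all earlier examples are of this kind. It is therefore natural to expect that the data determine whatever the rays reach, and in particular that they determine $K$ when its trapped set has measure zero. We give counterexamples to both statements.

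**Definition 1.1.** Obstacles $K,L\subset\mathcal O$ are *scattering equivalent* if there is a bijection between their scattering rays such that corresponding rays, parametrized by arc length, coincide outside $\mathcal O$. A point $z\in\Omega_K$ is *illuminated* if the trajectories issued from $z$ in some non-empty open set of directions go to infinity.

Scattering equivalent obstacles have the same SLS and the same travelling times, for all $(\omega,\theta)$ and all $(x,y)$.

**Theorem 1.2.** *There exist non-congruent, scattering equivalent smooth obstacles $K,L$ in $\mathbb R^2$ such that every point of $\Omega_K$ and of $\Omega_L$ is illuminated. In particular, almost every point of their boundaries and of their exteriors lies on a scattering ray.*

**Theorem 1.3.** *For every $d\ge2$ there exist non-congruent, scattering equivalent obstacles $K,L$ in $\mathbb R^d$ with piecewise $C^1$ boundaries such that $\operatorname{Trap}(\Omega_K)$ and $\operatorname{Trap}(\Omega_L)$ have Lebesgue measure zero.*

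We have not combined the two conclusions. We do not know whether a smooth pair can have trapped sets of measure zero, nor whether Theorem 1.2 holds for $d\ge3$. Our examples have flat boundary pieces, so they lie outside the class of [St3].

Both examples use a room with three gates. All light entering the first gate is carried across the room to the second gate in a thin beam. It is then carried outside the room to the third gate, and only there is it released into the room. Rotating the room by $2\pi/3$ makes the light follow the same loop in the opposite sense, and this cannot be detected from outside.

The beams are built with the hyperbolic trumpets, flow lines and edge-ray principle of nonimaging optics [WW]. These rest on the same confocal geometry as Livshits' example. The proof of Theorem 1.3 also borrows two ideas: small grooves produce a random reflection law ([F], cf. [MR]), and ergodic properties of tables can be obtained by Baire category ([KMS], [Gr]).

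## 2. Preliminaries

Except at the end of Sect. 5 we work in the plane. For tables with piecewise smooth boundary, almost every trajectory is defined for all time and the flow preserves Liouville measure ([CFS], Ch. 6). By Poincaré recurrence, almost every trajectory that is bounded in one time direction is bounded in both.

A *gate* is a segment in $\Omega_K$ that meets $\partial K$ only at its endpoints, and there perpendicularly.

**Definition 2.1.** Let $N$ and $gN$ be two of a given family of gates, where $g$ is an isometry. Choose a side of $N$ and the corresponding side of $gN$. The gates are *linked by $g$* on these sides if:

(a) every trajectory leaving one of them on the chosen side, unless it ends earlier, next meets a gate at the other one, arriving on the chosen side;

(b) the passage from $N$ takes a vector $\sigma$ to $g\tau$ in time $t$ if and only if the passage from $gN$ takes $g\sigma$ to $\tau$ in time $t$.

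**Proposition 2.2.** *Let $S$ be the boundary of an equilateral triangle and $\rho$ the rotation by $2\pi/3$ preserving it. Suppose that $S$ contains gates $N_1$, $N_2=\rho N_1$, $N_3=\rho N_2$, that the rest of $S$ lies in the interior of $K$, and that the parts of $\Omega_K$ inside and outside $S$ are connected. Suppose that $N_1,N_2$ are linked by $\rho$ inside $S$, and $N_2,N_3$ are linked by $\rho$ outside $S$. Let $L$ be obtained from $K$ by applying $\rho^{-1}$ to the part inside $S$. Then $K$ and $L$ are scattering equivalent.*

*Proof.* Identify the three gates by $\rho$. By (b), the inner link acts in both directions by one map $A$ from inward to outward vectors, and the outer link acts in both directions by one map $B$ from outward to inward vectors. The passage times are also independent of the direction.

By (a) and time reversal, a trajectory that crosses $N_2$ or $N_3$ inwards has just come through the outer link. One that crosses $N_1$ or $N_2$ outwards has just come through the inner link. Hence a scattering ray of $K$ consists of arcs outside $S$ that meet no gate other than $N_1$, separated by excursions
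$$N_1\xrightarrow{A}N_2\xrightarrow{B}N_3\longrightarrow N_3\xrightarrow{B}N_2\xrightarrow{A}N_1 .$$
The middle arrow is an arc $c$ inside $S$.

In $L$ the inner link joins $N_1$ and $N_3$, so the excursions are
$$N_1\xrightarrow{A}N_3\xrightarrow{B}N_2\longrightarrow N_2\xrightarrow{B}N_3\xrightarrow{A}N_1 .$$
Replacing $c$ by $\rho^{-1}c$ gives a bijection between the excursions of $K$ and of $L$. It preserves initial vectors, final vectors and lengths. $\blacksquare$

A *horn* is a region $\{x\ge0,\ -w_-(x)\le y\le w_+(x)\}$, of finite or infinite length, with the following properties. The functions $w_\pm$ are $C^1$ and $w_\pm'>0$ for $x>0$. Near $x=0$ the two walls are arcs of hyperbolas with common foci $F_-,F_+$ on the $y$-axis, $F_+$ being the upper one. The gate $N$ is the section $x=0$. Reflections in the walls never decrease the axial velocity $v_x$.

Let $R$ be a compact part of a horn bounded by $N$, two arcs of the walls, a terminal arc $E$, and possibly two segments joining the wall arcs to $E$. Suppose that $R$ carries continuous unit vector fields $e_\pm$ which cross $E$ outwards. Suppose that their angles $\alpha_-\le\alpha_+$ with the $x$-axis lie in $(-\pi/2,\pi/2)$ off $N$, and that:

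(i) near $N$, $e_\pm$ is the direction from $F_\mp$;

(ii) a segment in $R$ that is tangent to $e_+$ or $e_-$ at one point is everywhere tangent to one of them;

(iii) on the wall arcs, reflection interchanges $e_+$ and $e_-$, and on the two segments $e_+=e_-$.

Call a vector at $z$ *central* if its angle lies strictly between $\alpha_-(z)$ and $\alpha_+(z)$. The next lemma is a form of the edge-ray principle.

**Lemma 2.3.** *A trajectory leaving $N$ into $R$ is central until it reaches $E$. A central vector, followed backwards, reaches $N$. Both statements hold unless the trajectory ends earlier.*

*Proof.* By (ii) and (iii), centrality is preserved in both time directions, and a central trajectory cannot meet the two segments. Every vector on $N$ with $v_x>0$ is central, and $v_x$ does not decrease. This proves the first statement.

For the second we need a positive lower bound for $v_x$ in the past. Away from $N$ it follows from compactness. Near $N$ the line of a central vector separates the foci, so its distances $d_\pm$ from them satisfy $d_++d_-=|F_+-F_-|\,v_x$. The product $d_+d_->0$ is preserved by reflections in confocal conics. Thus $v_x\ge2\sqrt{d_+d_-}/|F_+-F_-|$. $\blacksquare$

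## 3. Construction of Links

A *route* is a simple polygonal arc with an even number of vertices (its ends not counted), one of which bisects its length. Routes are easy to find. Take an arc with an odd number of vertices whose midpoint lies inside an inner edge, and bend that edge slightly at a suitable point.

**Proposition 3.1.** *Consider a route whose first and last edges are longer than $3$. Let $g$ be the orientation-preserving isometry taking one end to the other and matching the directions that point into the route. Fix $\delta\in(0,1/2)$. For all small $\epsilon>0$ there exist:*

- *gates $N$, $gN$ of length $2\epsilon^2$, centred at the ends and perpendicular to the route;*
- *horns $H$, $gH$ at these gates;*
- *mirrors of diameter $O(\epsilon)$ and bounded curvature through the vertices, reflecting the route into itself, all flat except the middle one,*

*which link the gates by $g$. The passing trajectories stay within $O(\epsilon)$ of the route and away from the ends of the mirrors. One can arrange either of the following.*

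**(A)** *All curves are $C^\infty$. The horn has length $1+\delta$ and strictly convex walls, which for $x\le1/2$ are*
$$y=\pm\epsilon\sqrt{\epsilon^2+x^2/(1-\epsilon^2)}.\tag{3.1}$$
*Their slopes are at most $C\epsilon$, with $C$ an absolute constant, and for $x\ge1/2$ they are at least $\epsilon/2$ from the axis. Passing trajectories touch the walls only for $x\le1+o(1)$. Every point of the horn with $x\le1-\delta$ carries central vectors.*

**(B)** *The horn has length $1$ and piecewise smooth $C^1$ walls. Every trajectory that runs along the route from the mouth of one horn to the mouth of the other belongs to a passage between the gates, unless it ends earlier.*

*Proof.* Unfold the flat mirrors. The route becomes two edges of length $D>3$, the first running from the origin to $O=(D,0)$. Let $r$ be the reflection in the bisector at $O$. Orient the $y$-axis so that the bisector has direction $n=(\cos\vartheta,\sin\vartheta)$ with $0<\vartheta<\pi/2$.

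It suffices to find a horn $H$ and an $r$-invariant mirror $M$ which send all trajectories from $N$ to $rN$. Then (b) holds by symmetry. After folding back, the two horns differ by a product of $r$ and an odd number of reflections, and this product is $g$.

Put $Y=y/\epsilon$. Call a quantity *regular* if it is a smooth function of its arguments and of $\epsilon$, up to and including $\epsilon=0$. Its value at $\epsilon=0$ is its *limit*. For $x'>x$, the distance from $(x,\epsilon Y)$ to $(x',\epsilon Y')$ is $x'-x+\epsilon^2\cdot(\text{regular})$, where the regular factor has limit $(Y'-Y)^2/(2(x'-x))$.

**Case (A).** *Step 1: the lower wall.* Let $F_\pm=(0,\pm\epsilon)$. These are the foci of (3.1), on which $\big||z-F_-|-|z-F_+|\big|=2\epsilon^2$. Fix a smooth function $W$ with
$$W(x)=x\ \ (x\le\tfrac12),\qquad W''(x)>0\ \ (x>\tfrac12),\qquad W'(1)=1+W(1)=:k .$$
Then $k>2$. The lower wall is $y=-w(x)$, where
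$$w(x)=\epsilon\Big(\sqrt{\epsilon^2+x^2/(1-\epsilon^2)}+W(x)-x\Big).$$

Reflect the rays from $F_+$ in this wall, and label them by the abscissa $t$ of the reflection point. For $t\le1/2$ the reflected rays lie on lines through $F_-$. In the limit the reflected ray is
$$Y=-W(t)+(x-t)\beta(t),\qquad \beta=\frac{1+W}{t}-2W'.$$
For $t\le1$ we have $\beta'<0$ and $\beta-(-W')\ge0$, so $\partial_tY<0$ when $x>t$. We continue the family smoothly a little beyond $t=1$.

The values $t=1/(1+k)$, $1/2$ and $1$ give, at $x=D$, the ordinates $Y=kD-1$, $D-1$ and $-(kD-1)$. So the family simply covers a neighbourhood of $\{x=D,\ |Y|\le kD-1\}$. It contains the line $\ell_-$ from $F_+$ tangent to the wall, with $t=1+O(\epsilon)$.

On this neighbourhood let $u(z)$ be the length of the reflected ray from $F_+$ to $z$, minus $2\epsilon^2$. Then $\nabla u$ is the direction of the ray, and $u=x+\epsilon^2V(x,Y)$ with $V$ regular. Moreover,
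$$u=|z-F_-|\ \text{ on the rays with }t\le\tfrac12,\qquad u=|z-F_+|-2\epsilon^2\ \text{ on }\ell_- .\tag{3.2}$$

*Step 2: the mirror.* Define $M$ by $u(z)+u(rz)=2u(O)$. It is $r$-invariant. Write $z=O+\epsilon s\,n^\perp+\epsilon^2\mu\,n$, where $n^\perp=(-\sin\vartheta,\cos\vartheta)$. After division by $\epsilon^2$ the equation is regular, with limit
$$2\mu\cos\vartheta+V(D,s\cos\vartheta)+V(D,-s\cos\vartheta)=2V(D,0).\tag{3.3}$$
It therefore has a regular solution $\mu(s)$, even in $s$. This parametrizes the mirror as $M(s)$, with $rM(s)=M(-s)$. Let $M(-s_1)$ be its intersection with $\ell_-$. Then $s_1$ is regular and $s_1>1$. We use $M$ on a slightly larger interval than $[-s_1,s_1]$.

*Step 3: a second family of rays.* Let $f_+(s)=u(M(s))$ and $f_0(s)=u(\overline{M(s)})$, where the bar denotes reflection in the $x$-axis. Thus $f_0$ describes the rays from $F_-$ reflected in the curve $y=w(x)$. By (3.3),
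$$f_0(s)+f_0(-s)-2u(O)=\epsilon^3\cdot(\text{regular}).$$
Choose a smooth $\chi$ with $\chi(s)+\chi(-s)=1$ and $\chi=0$ for $s\le-1$. Put
$$f_-(s)=f_0(s)-\chi(s)\big(f_0(s)+f_0(-s)-2u(O)\big).$$
Then
$$f_\pm(s)+f_\pm(-s)=2u(O).\tag{3.4}$$

Let $e(s)$ be the unit vector near $(1,0)$ with $\langle e,M'\rangle=f_-'$, and consider the lines through $M(s)$ with direction $e(s)$. In the coordinates $(x,Y)$ this family is regular and has the same limit as the family described by $f_0$. For $s\le-1$ the two families coincide. Since $D-1>2$, that range includes all rays of the $f_0$-family with $t\le t_1$, for some fixed $t_1>1/2$.

Near $-s_1$ we have $f_-=|M-F_+|$. By (3.2), $f_+-f_-$ has value $-2\epsilon^2$ and derivative $0$ at $-s_1$. It is odd by (3.4), so it has value $2\epsilon^2$ and derivative $0$ at $s_1$. Near $s_1$ we have $f_+=|M-F_-|$. Hence both families contain the line $\ell_+$ through $F_-$ and $M(s_1)$. With
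$$a(s)=M(s)-F_-,\qquad G(s)=f_-(s)+2\epsilon^2,$$
both $G-|a|$ and $|a|-\langle a,e\rangle$ vanish to second order at $s_1$.

*Step 4: the upper wall.* On each line of the second family we seek the point $z(s)=M(s)-\lambda e(s)$ with
$$|z(s)-F_-|=G(s)-\lambda .\tag{3.5}$$
Squaring gives
$$\lambda=\frac{G^2-|a|^2}{2\,(G-\langle a,e\rangle)} .$$
The numerator and denominator are $\epsilon^2$ times regular functions. By Step 3, both are divisible by $(s-s_1)^2$.

For the $f_0$-family the solution of (3.5) is the reflection point on $y=w(x)$. This identifies the limits. In particular,
$$\epsilon^{-2}(G-\langle a,e\rangle)\ \longrightarrow\ 2\,(1+W(t)-tW'(t))^2/t .$$
This limit vanishes only at $t=1$, which corresponds to $s=s_1$, and there exactly to second order. Hence $\lambda$ is regular, also at $s_1$, and $G-\lambda>0$. The curve $z(s)$ has limit $Y=W(x)$, parametrized with non-zero speed.

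So $z(s)$ traces a graph $y=w_+(x)$. It agrees with $w$ for $x\le t_1$, and we set $w_+=w$ down to $x=0$. For $x\ge t_1$ the function $w_+/\epsilon$ is $C^2$-close to $W$, and $W''$ is bounded below. Thus $w_+$ is strictly convex. We extend it convexly to $x=1+\delta$.

Differentiating (3.5), we find that $z'$ has the same scalar product with $e$ as with the direction from $F_-$. These two directions differ for $s\ne s_1$. So the second family is the reflection in the upper wall of the rays from $F_-$. By continuity, $\ell_+$ is tangent to the wall at $z(s_1)$, whose abscissa is $1+O(\epsilon)$.

*Step 5: conclusion.* Let $R$ be bounded by $N$, the walls up to their tangency points, the lines $\ell_\pm$ beyond these points, and $E=M([-s_1,s_1])$. Let $e_+$ be the direction of the rays from $F_+$ after reflection in the lower wall. Define $e_-$ in the same way from $F_-$ and the upper wall.

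The walls are convex, so each family diverges. The line $\ell_+$ crosses the lower wall at $t=1/(1+k)+O(\epsilon)<1/2$. Hence the rays of $e_+$ between $N$ and $\ell_+$ lie on lines through $F_-$, and they end on the upper wall, covering it up to its tangency point. The remaining rays fill the part of $R$ between $\ell_+$ and $\ell_-$ and end on $E$. The same holds for $e_-$ with the walls interchanged. This gives (i)–(iii).

If $e_+=e_-$ at a point with $x\le1-\delta$, we can follow the common ray back to a wall. But the two fields differ on the walls before the tangency points. So all such points carry central vectors.

A vector $v$ arriving at $M(s)$ is central exactly when $\langle v,M'(s)\rangle$ lies strictly between $f_-'(s)$ and $f_+'(s)$. These functions are even by (3.4). So the same condition describes the vectors leaving $M(s)$ whose reverses are central in $rR$. Reflection preserves $\langle v,M'\rangle$. By Lemma 2.3, every trajectory from $N$ reaches $rN$.

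**Case (B).** Let $M$ be the $r$-invariant circular arc through $O$ for which the origin and $r(1,0)$ are conjugate along the route. Its radius $\varrho$ is given by $1/D+1/(D-1)=2/(\varrho\cos\vartheta)$. The mouth will be the segment with ends $P_\pm=(1,\pm\epsilon a_\pm)$, where $a_\pm>0$ are to be chosen.

In rescaled coordinates the reflection in $M$ is regular, and its limit is its linearization at the route. Consider the two families of lines which $M$ reflects to $rP_\mp$. In the limit they are the pencils through $(x,Y)=(0,\mp c_\mp)$, where $c_\pm=a_\pm D/(D-1)$. For $1/4\le x\le1$ their directions are the gradients of functions $u_\pm=x+\epsilon^2\cdot(\text{regular})$.

Let $\ell_\pm$ be the line of the family $u_\pm$ through $P_\pm$, and let $F_\mp$ be its intersection with the $y$-axis. Normalize $u_\pm=|z-F_\mp|$ on $\ell_\pm$. Redefine $u_+$ above $\ell_+$, and $u_-$ below $\ell_-$, by this same formula. The resulting functions are $C^1$, and the fields $e_\pm=\nabla u_\pm$ have straight integral curves.

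Take as walls the level curves of $u_+-u_-$ through $P_\pm$. They bisect $e_+$ and $e_-$. In the limit,
$$\epsilon^{-2}(u_+-u_-)=\frac{(c_++c_-)(2Y+c_--c_+)}{2x}.$$
Suppose that $a_+$ and $a_-$ are close to a common value $a$. The walls are then $C^1$-close to $Y=\pm ax$ on $[1/4,1]$. Since $c_\pm>a_\pm$, at $x=1/4$ both walls lie above $\ell_+$ and below $\ell_-$. They therefore continue to $x=0$ as hyperbolas with foci $F_\pm$. We obtain a horn satisfying (i)–(iii), with $E$ its mouth.

Let $y_\pm$ be the ordinates of the ends of its gate. The quantities $(y_++y_-)/\epsilon$ and $(y_+-y_-)/\epsilon^2$ are regular in $(a_+,a_-)$. Their limits are
$$c_+-c_-\qquad\text{and}\qquad\tfrac12(c_++c_-)(a_++a_-).$$
By the implicit function theorem we can choose $a_\pm$ near $\sqrt{(D-1)/D}$ so that $y_\pm=\pm\epsilon^2$.

The two mouths are not conjugate. So a vector on the mouth is central exactly when $M$ reflects it into the other mouth. This condition is symmetric in the two horns, and Lemma 2.3 completes the proof. $\blacksquare$

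## 4. Proof of Theorem 1.2

Identify the plane with $\mathbb C$ and let $\zeta=e^{i\pi/3}$. Let $\Delta$ be the triangle with vertices $0,4,4\zeta$, and let $\rho$ be its rotation by $2\pi/3$. Put
$$p_1=3,\quad p_2=1+3\zeta,\quad p_3=\zeta,\quad m=2+2\zeta,\quad q=(2+8\zeta)/3 .$$
The points $p_1,p_2=\rho p_1,p_3=\rho p_2$ lie on the bottom, right and left sides respectively.

The arc $p_1mqp_2$ has edges of lengths $\sqrt3$, $2/\sqrt3$, $1/\sqrt3$, so it is a route with middle vertex $m$. It is perpendicular to $\partial\Delta$ at both ends, and at $m$ it reflects in the right side. Fix also a route from $p_2$ to $p_3$ with four vertices, lying outside $\Delta$ and above the real axis, and perpendicular to $\partial\Delta$ at its ends.

For small $h>0$, let $S$ be obtained by moving each side of $\Delta$ outwards by $h$. Lengthen the inner route and shorten the outer one by $h$ at each end, so that both end on $S$. Apply Proposition 3.1(A) to both routes with the same $\epsilon$, rescaled so that the horns have length $h$. This gives gates $N_1,N_2,N_3$ on $S$. The constant $\delta$ is fixed in Lemma 4.1, and $\epsilon$ is taken sufficiently small after $h$.

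On the inner side of $N_3$ and the outer side of $N_1$, continue the hyperbola (3.1) for a distance much smaller than the width of the gate. There are now three slits with six mouths. The three inner mouths lie on the sides of a triangle close to $\Delta$, which we call the *room*. The three outer mouths lie on the sides of a larger triangle. We complete $K$ as follows.

- Take the region between the two triangles, with the slits removed.
- Round off the corners of the triangles in very small neighbourhoods.
- Round off the two edges of each mouth convexly. We call the rounded arcs *lips*. They can be as small as we like.
- Join the curved mirror at $m$ smoothly to the right side of the room, by short arcs nearly parallel to that side.
- Put each of the other five mirrors on the boundary of a smooth body of diameter $O(\epsilon)$ lying behind it. These bodies are convex, apart from the nearly straight concave side of the one that carries a curved mirror.

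Proposition 2.2 gives a scattering equivalent obstacle $L$. It is smooth, because all three slits are bounded by the same hyperbola near their gates.

Choose the diameters of the four outer bodies different from each other and from those of all other components. An isometry taking $K$ to $L$ must fix their centroids, which are not collinear, so it is the identity. But $K\ne L$, since $\rho^{-1}$ moves the body at $q$. Thus $K$ and $L$ are not congruent.

It remains to prove illumination. We do so for $K$; for $L$ interchange the roles of $N_2$ and $N_3$.

A trajectory crossing $N_1$ outwards moves downwards from then on, so it goes to infinity. By the two links, so does every trajectory crossing $N_3$ outwards. In the same way, every trajectory crossing a gate goes to infinity in one time direction. Hence the points of the gates, and all points carrying central vectors, are illuminated. The remaining points of the slits lie in six *throats*: the parts $x\ge1-\delta$ of the four horns, in the units of Proposition 3.1, and the two very short unlinked ends.

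**Lemma 4.1.** *If $\delta$ and the lips are small enough, then from each point $z$ of a throat there issues a continuous family of trajectories leaving through the mouth, whose exit angles with the axis run from $0$ to more than $83^\circ$ in absolute value.*

*Proof.* Issue trajectories at angles $\psi\in[0,87^\circ]$ to the axis, turned towards the farther wall. The walls are convex and widening, so all of them leave through the mouth and depend continuously on $\psi$. For $\psi=0$ the exit angle is $0$.

Let $\psi\in[86^\circ,87^\circ]$. In a short unlinked end the trajectory leaves directly. In a horn, as long as it misses the lips, each reflection lowers its angle by at most $2C\epsilon$. Consecutive reflections are at axial distance at least $\epsilon\cot87^\circ$. The total loss is therefore $O(\delta+\epsilon)$, with an absolute constant, and we fix $\delta$ so that it is less than $1^\circ$.

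For fixed $\epsilon$ these trajectories form a diverging family with a bounded number of reflections. They can meet a lip only after travelling at least half the width of the horn. So the set of $\psi$ leading to a lip has measure tending to zero with the size of the lips, uniformly in $z$. Some of the trajectories therefore miss the lips. $\blacksquare$

For small $h$ and $\epsilon$, every point of $\Omega_K$ on or outside the outer triangle sees infinity directly, because each small body subtends a small angle from all points that are not close to it. By Lemma 4.1, the outer throats are illuminated too.

Suppose that, along a sequence $h\to0$, there are non-illuminated points $z_h$ in the room or the inner throats. We may assume that $z_h\to z_0\in\Delta$. Call the vertices of $\Delta$ and the points $p_1,p_2,p_3,m,q$ *special*.

Consider a billiard path in $\Delta$ from $z_0$ to $p_3$ which has no special point in between, starts into the interior of $\Delta$, and arrives transversally. It unfolds to a segment ending at an image of $p_3$. Aim from $z_h$ at the corresponding image of the centre of $N_3$ in the unfolded room. If the trajectory is not obstructed near $z_h$, then for small $h$ it crosses $N_3$, and so do its neighbours. This is a contradiction. We find such a path in every case.

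**Case 1.** *$z_0$ is not $p_1$ or $p_2$, does not lie on the left side, and $q\notin[z_0,p_3]$.* Use the segment $[z_0,p_3]$.

**Case 2.** *$z_0$ lies on the left side and is not $0$ or $p_3$, or $z_0\ne q$ and $q\in[z_0,p_3]$.* Aim at the image $1-\zeta$. The path reflects once, on the bottom side between $0$ and $1$, and misses $q$.

**Case 3.** *$z_0\in\{0,q,p_1,p_2,p_3\}$.* The images of $p_3$ are the translates of $\zeta$, $-1$ and $1-\zeta$ by the lattice generated by $4+4\zeta$ and $-4+8\zeta$. We use the following ones. Angles are rounded to the nearest degree.

| $z_0$ | Images of $p_3$ | Initial directions |
|---|---|---|
| $0$ | $3+4\zeta$ | $35^\circ$ |
| $q$ | $3+4\zeta,\ \ -3+7\zeta,\ \ \zeta$ | $21^\circ,\ 112^\circ,\ 224^\circ$ |
| $p_1$ | $\zeta,\ \ 4+5\zeta$ | $71^\circ,\ -39^\circ$ from the inner normal |
| $p_2$ | $\zeta,\ \ -5+8\zeta$ | $11^\circ,\ -81^\circ$ from the inner normal |
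| $p_3$ | $3+4\zeta,\ \ 1-\zeta$ | $60^\circ,\ -60^\circ$ from the inner normal |

All special points and their images lie in the lattice $\{(a+b\zeta)/3: a\equiv b \bmod 3\}$. In the first four rows, each displacement from $z_0$ is a primitive vector of this lattice, so the path meets no special point in between. In the last row the paths are the perpendiculars from $p_3$ to the other two sides, traversed twice. They miss $q$, and their feet $(3+5\zeta)/2$ and $1/2$ are not special. No path in the table is parallel to a side.

At $0$ the direction lies inside the angle of $\Delta$, so it is unobstructed. At $q$ the three directions are not contained in a closed half-circle, so one of them avoids the convex body. At $p_j$, if $z_h$ lies in the room, either path will do. If $z_h$ lies in a throat, the exit angles in Lemma 4.1 sweep past one of the two listed directions. By the intermediate value theorem, one trajectory of that family leaves the mouth aimed at the corresponding image of the centre of $N_3$.

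Thus, for small $h$, all points are illuminated. The last assertion of the theorem follows from Fubini's theorem, since almost every trajectory escaping in one time direction escapes in both. $\blacksquare$

**Remark.** If dark regions are allowed, the accessible boundary can even be deformed continuously. Use a closed room with only two gates, linked inside along a route having two consecutive parallel flat mirrors. Sliding these mirrors together along the incoming edge does not change the unfolded link. This gives a continuous family of scattering equivalent smooth obstacles in which mirrors met by scattering rays move.

## 5. Proof of Theorem 1.3

First let $d=2$. Take a large triangle $S$ with a horizontal bottom side, and the region between the two triangles whose sides are at distance $1$ from those of $S$. Put $N_1$ on the bottom side. Using Proposition 3.1(B), link $N_1,N_2$ inside and $N_2,N_3$ outside. Choose routes whose vertices are away from this region, with the outer route above the bottom side. On the two unlinked sides, continue the gates by straight channels. Mount the mirrors on small bodies whose other sides are segments.

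The *stations* of a link are its two mouths and its mirrors, in their order along the route. Using small triangles disjoint from the routes, block every line of sight between non-consecutive stations of a link. Give all the small bodies distinct diameters, and keep the inner ones away from the centre of $S$.

The horns, channels and mirrors are the *fixed walls*. The rest of the boundary is a finite union $\Gamma$ of segments, the *free walls*. Let $\mathcal X$ be a small open ball about $0$ in the Banach space of functions $\varphi$ that are $C^1$ on each of these segments and vanish at its ends. Let $K_\varphi$ be obtained by replacing the segments by the graphs of $\varphi$.

Proposition 2.2 gives a scattering equivalent obstacle $L_\varphi$, and the two are non-congruent as in Sect. 4. If the bodies and $\mathcal X$ are small, the following visibility properties hold. They hold equally for Lipschitz functions $\varphi$ with the same bounds.

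- Each free point outside $S$ sees infinity in an open set of directions.
- Each free point inside $S$ has a neighbourhood all of which sees a common arc of the free wall of the room. The two edges of each inner mouth also see a common arc.
- Any two sides of the room contain mutually visible arcs, and some free arc sees into the channel at $N_3$.

Let $\mathfrak m(\varphi)$ be the measure of the set of unit vectors over $\Omega_{K_\varphi}\cap\mathcal O$ whose forward trajectory does not reach infinity. An escaping trajectory has finitely many transversal reflections, so it persists under $C^1$-small perturbations. By Fatou's lemma, $\mathfrak m$ is upper semicontinuous on $\mathcal X$. We shall prove that $\{\mathfrak m<\kappa\}$ is dense for every $\kappa>0$.

Fix $\varphi\in\mathcal X$ and a small $\eta>0$. Approximate $\varphi$ by a piecewise linear function whose slopes are within $\eta$ of $\varphi'$ and whose nodes accumulate exactly at the ends of the segments of $\Gamma$. Choose the heights at the nodes independently and uniformly in small intervals. The next three lemmas concern the resulting table with polygonal free walls.

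**Lemma 5.1.** *Almost every trajectory meets the free walls or goes to infinity, in each time direction.*

*Proof.* By recurrence it suffices to consider trajectories that are defined and bounded for all time and avoid the free walls. Such a trajectory crosses no gate. Otherwise, in one time direction, it would leave through the outer channel at $N_1$, from which no fixed wall is visible.

Discard the null set of trajectories perpendicular to the walls of a channel or running along a gate. Our trajectory then never enters a channel. It cannot stay in one horn for all time, since $v_x$ is monotone there, nor can it consist only of chords of a curved mirror. So it makes a flight between two different stations, and these must be consecutive.

A trajectory arriving at a mirror from one neighbouring station leaves in a direction close to the next edge of the route. Hence it runs along the route from mouth to mouth. By Proposition 3.1(B) it crosses a gate, a contradiction. $\blacksquare$

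**Lemma 5.2.** *For almost all heights the following holds. For almost every vector $(x,v)$ leaving the free walls and returning to them, the point $x'$ of first return satisfies $\partial x'/\partial v\ne0$.*

*Proof.* Fix the polygon sides containing $x$ and $x'$, and the sequence of smooth fixed arcs met in between. There are countably many choices. The sequence defines a smooth map $\ell\mapsto\ell'$ on an open set of oriented lines, which preserves the standard area form. Fix $\ell$. The derivative vanishes only if $x'$ is conjugate to $x$, and each $x\in\ell$ has at most one conjugate point on $\ell'$.

If the two sides differ, changing one height moves $x'$ and not $x$. Suppose they coincide and $\ell,\ell'$ are distinct as unoriented lines. Then $x\neq x'$ for almost all heights, and turning the side about $x$ moves $x'$. In both cases conjugacy occurs only for a null set of heights.

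For coinciding sides, $\ell'=\ell$ is impossible, since the ray would arrive from behind the wall. Finally, $\ell'$ is the reverse of $\ell$ only for a null set of $\ell$, because reversal changes the sign of the area form. Fubini's theorem completes the proof. $\blacksquare$

Fix such heights, and define a random reflection on the free walls. The ray enters a symmetric V-shaped notch at a uniformly distributed point of its opening. The faces of the notch have slopes $\pm\xi$ relative to the wall, with $\xi$ uniform in $[0,\eta]$. We keep the direction in which the ray leaves the notch and ignore its displacement.

This reflection preserves the billiard measure $\nu$ on the free walls, because each notch does. The ray is reflected once or twice in the notch, and the final direction is strictly monotone in $\xi$ in each case. So that direction has a density. A single reflection turns the specular direction by $\pm2\arctan\xi$. Hence the density is positive near the specular direction, locally uniformly in the incoming direction.

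Let $Z$ be the process with independent random reflections on the free walls and ordinary reflections on the fixed walls.

**Lemma 5.3.** *For almost every initial vector, $Z$ almost surely escapes after finitely many reflections, and the points where it meets the free walls are distinct.*

*Proof.* For a vector $\sigma$ arriving at a free wall, let $\sigma'$ be the next such vector, or $\infty$ if the ray escapes. By Lemma 5.1 this is defined almost surely. Let $H(\sigma)$ be the probability of never escaping, with $H(\infty)=0$.

We have $H(\sigma)=\mathbb E\,H(\sigma')$. The random reflection and the subsequent flight preserve $\nu$, so
$$\int\mathbb E\big(H(\sigma')-H(\sigma)\big)^2d\nu=\int\mathbb E\,H(\sigma')^2\,d\nu-\int H^2\,d\nu\le0 .$$
Thus $H(\sigma')=H(\sigma)$ almost surely. By positivity of the density, $H(\sigma')$ is, up to null sets, a locally constant function of the outgoing direction. Hence $H$ depends only on the foot point, and it takes equal values at the two ends of almost every flight.

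The visibility properties now show that $H=0$ almost everywhere outside $S$, and that $H$ is almost everywhere constant inside $S$. A set of flights of positive measure enters the channel at $N_3$ and leaves through $N_1$. So this constant is $0$.

Given the past, the outgoing direction at each step has a density. By Lemma 5.2, the next point on the free walls then has a distribution without atoms. It therefore differs almost surely from all earlier points. $\blacksquare$

**Lemma 5.4.** *For every $\kappa>0$ there is $\tilde\varphi\in\mathcal X$ with $\|\tilde\varphi-\varphi\|_{C^1}=O(\eta)$ and $\mathfrak m(\tilde\varphi)<\kappa$.*

*Proof.* Let $\tau>0$ be small. Divide each polygon side into cells by a grid of step $\tau$, shifted uniformly at random. For each cell choose independently a slope $\xi$, uniform in $[0,\eta]$, and a uniformly shifted periodic row of adjacent notches of width $\tau^2$. Cut out those notches that fit entirely in the cell and in the side. This gives a random table with ordinary reflections.

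Let $Z_\tau$ be the process which uses a new independent notch of width $\tau^2$ at each visit to a free wall, this time keeping the displacement. It does not depend on the grids. A trajectory in the random table can be coupled to agree with $Z_\tau$ until it visits a cell for the second time, or lands within $\tau^2$ of an end of a cell or side.

Drive $Z_\tau$ and $Z$ by the same slopes and relative positions in the notches. By Lemma 5.3, almost surely $Z$ escapes along a finite trajectory with transversal reflections, which meets the polygon sides at distinct interior points. By continuity, $Z_\tau$ converges to this trajectory as $\tau\to0$. For small $\tau$ it therefore escapes and visits distinct cells. At each visit, the probability of landing within $\tau^2$ of a grid point is $2\tau$.

So, for almost every initial vector, the probability of escape in the random table tends to $1$. The total area of the notches tends to $0$. By Fubini's theorem and dominated convergence, some realization has a non-escaping set of measure less than $\kappa/2$.

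For this realization choose a compact set of escaping vectors whose complement has measure less than $3\kappa/4$. Their trajectories stay at a positive distance from all corners of the free walls and from the ends of the segments of $\Gamma$. Modify the graph in sufficiently small neighbourhoods of these points to make it $C^1$, keeping its slope within $O(\eta)$ of $\varphi'$. The chosen trajectories are unaffected, and we obtain $\tilde\varphi$. $\blacksquare$

Thus the sets $\{\mathfrak m<1/j\}$ are open and dense, and $\mathfrak m=0$ on a residual subset of $\mathcal X$. The same argument applies to $L_\varphi$. Choose $\varphi$ in both residual sets. By time reversal, both trapped sets have measure zero. This proves the theorem for $d=2$.

For $d\ge3$, let $K,L$ be this planar pair, let $B$ be a closed disc containing both in its interior, and let $Q=[-1,1]^{d-2}$. Put
$$\widehat K=(K\times Q)\cup\big(B\times\overline{2Q\setminus Q}\big),$$
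and define $\widehat L$ in the same way. At the concave right-angled edges created by the product we use the natural continuous extension of the flow, which reflects in all the faces involved.

Inside $B\times Q$ the motion is the product of the planar billiard, at constant speed, and the billiard in $Q$. So a ray entering through $\partial B\times Q$ leaves at the same point, in the same direction and at the same time for both obstacles. It never returns to the convex set $B\times2Q$. All other scattering rays are common to the two obstacles. Hence $\widehat K$ and $\widehat L$ are scattering equivalent, and their trapped sets have measure zero by Fubini's theorem.

An isometry from $\widehat K$ to $\widehat L$ would preserve their common convex hull $B\times2Q$, and hence its two factors. It would then map the central section $K\times\{0\}$ to $L\times\{0\}$, which is impossible. $\blacksquare$
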